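\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage{hyperref}
\newcommand{\fA}{\mathfrak A}\newcommand{\fB}{\mathfrak B}\newcommand{\fN}{\mathfrak N}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\bbH}{\mathbb H}\newcommand{\bbE}{\mathbb E}\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbC}{\mathbb C}
\newcommand{\DHR}{\mathsf{DHR}}\newcommand{\Sec}{\mathsf{Sec}_{\mathrm f}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
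\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\title{The bulk-boundary correspondence for local topological order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the bulk-boundary conjecture of Jones, Naaijkens, Penneys, and Wallick for two-dimensional quantum spin systems.
For every local topological order, we prove that the image of the boundary algebra in the ground state representation is simple, and that its DHR bimodules are braided equivalent to the finite superselection sectors of the bulk.
Thus the conjecture holds whenever the boundary algebra is simple.
It is false in general: we give a commuting projector model with a product ground state whose boundary algebra has a continuum of simple DHR bimodules.
We also show that the local topological order axioms alone imply bounded spread Haag duality for all cones, and that the finite sectors form a unitary braided fusion category.
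\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A two-dimensional spin system with local topological order (LTO) in the sense of \cite{JNPW} comes with two candidates for its theory of anyons.
In the bulk, there are the cone-localizable superselection sectors of the canonical state $\psi$ \cite{Naa11,Oga22}.
On a cut, there is a net of boundary algebras $\fB$ and its category $\DHR(\fB)$ of DHR bimodules \cite{Jon24}.
Jones, Naaijkens, Penneys, and Wallick computed $\DHR(\fB)$ for the Toric Code and the Levin-Wen models, and they conjectured that it is the bulk topological order for every Hamiltonian satisfying their axioms \cite[\S6]{JNPW}.

The evidence so far comes from classes of models in which both sides can be computed.
See \cite{JNPW,CHK} for boundary algebras, \cite{Naa11,BV,BK1,BK2} for sectors, and \cite{RY} for an algebraic correspondence for stabilizer states.
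In this article we compare the two sides directly, for an arbitrary LTO.
We take the bulk topological order to be the category $\Sec(\psi)$ of superselection sectors with finite dimensional endomorphism algebra.
We write $\fB_0$ for the image of $\fB$ in the GNS representation of the canonical boundary state $\psi_\fB$, and call it the \emph{reduced boundary net}.

\begin{thmalpha}\label{thm:A}
For every LTO on a two-dimensional quantum spin system, $\fB_0$ is simple and satisfies weak algebraic Haag duality, and there is a unitary braided tensor equivalence
\[
\Sec(\psi)\;\cong\;\DHR(\fB_0).
\]
These are unitary braided fusion categories, and every superselection sector is a direct sum of irreducible ones.
\end{thmalpha}

The projections defining the LTO need not commute, and they need not come from a local Hamiltonian.
Since $\fB_0$ is a quotient of $\fB$, we obtain the following.

\begin{coralpha}\label{cor:B}
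The bulk-boundary conjecture holds whenever $\fB$ is simple, and in particular whenever $\psi_\fB$ is faithful.
\end{coralpha}

For example, combining this with \cite[Cor.~D]{JNPW} recovers the theorem of Bols and Kj{\ae}r \cite{BK1,BK2} that the sectors of a Levin-Wen model form a Drinfeld center.
Our next result shows that one cannot replace $\fB_0$ by $\fB$ in Theorem~\ref{thm:A}.
It also gives a negative answer to the question in \cite[\S2.4]{JNPW} of whether $\psi_\fB$ is always faithful.

\begin{thmalpha}\label{thm:C}
There is a translation invariant nearest neighbor commuting projector Hamiltonian satisfying the LTO axioms for which $\psi$ is a product state with no non-trivial irreducible sector, $\fB$ has trivial center and satisfies algebraic Haag duality, and $\DHR(\fB)$ has uncountably many inequivalent simple objects.
\end{thmalpha}

The tensor structure on $\Sec(\psi)$ requires a form of Haag duality, so this has to be proved first.
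Below, $\cM(X)$ is the von Neumann algebra of a region $X$ in the GNS representation of $\psi$, and $X^{+h}$ is the $h$-neighborhood of $X$.

\begin{thmalpha}\label{thm:D}
For every LTO on a two-dimensional quantum spin system, there is a constant $h$ such that $\cM(\Lambda^c)'\subset\cM(\Lambda^{+h})$ for every cone $\Lambda$.
\end{thmalpha}

Exact Haag duality is known for weak Hopf algebra models \cite{OPR} and under entropic hypotheses \cite{KO,LvL}.
The closest result is due to Naaijkens, Penneys, and Wallick \cite{NPW}.
They prove exact duality for LTOs which satisfy an additional axiom relating the two sides of a cut, and whose boundary states are faithful.
Theorem~\ref{thm:D} allows a bounded spread, but needs neither assumption and uses the axioms only for rectangles.
By \cite[Thm.~2.5]{AHD}, it implies exact duality for all but countably many cones with a given apex and axis.
A gap and commuting projectors alone would not suffice \cite{WW}.

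Finiteness and conjugates for sectors were obtained from the entanglement bootstrap axioms by Kato and Ogata \cite{KO}.
For abstract spin chains, \cite{HJJY} gives sufficient conditions for the DHR category to be fusion, modular, or a Drinfeld center.
We do not prove the last two properties for a general LTO.

Our main tool is that the LTO axioms let one retract the support of an operator along a collapse of cell complexes.
This is in the spirit of the deformation arguments of \cite{Haah,SKK}.
The idea of approaching Haag duality through compression to a boundary comes from \cite{OPR,NPW}, and the description of sectors by vectors with finitely many excitations appears for specific models in \cite{BV,BK1}.

We develop the retraction technique in \S\ref{sec:retract} and prove Theorem~\ref{thm:D} in \S\ref{sec:HD}.
The reduced boundary net is studied in \S\ref{sec:boundary}, and Theorem~\ref{thm:A} is proved in \S\ref{sec:bulk}.
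The example for Theorem~\ref{thm:C} is in \S\ref{sec:example}, most of which can be read independently.

\section{Local topological order and retraction of operators}\label{sec:retract}

\subsection{The axioms}

Let $\fA=\bigotimes_{\bbZ^2}M_d(\bbC)$ with $d\geq2$.
For $X\subset\bbR^2$, let $\fA(X)$ be the $\rm C^*$-algebra of the sites in $X$.
Distances are in the $\ell^\infty$ metric, $X^{+r}:=X+[-r,r]^2$, and square brackets around a set of vectors denote its closed linear span.

We fix a translation invariant net of projections satisfying (LTO1)--(LTO4) of \cite[\S2.2]{JNPW}.
Thus each rectangle of sites $\Lambda$ carries a non-zero projection $p_\Lambda\in\fA(\Lambda)$, and $p_\Delta\leq p_\Lambda$ when $\Lambda\subset\Delta$.
The canonical state $\psi$ is pure and translation invariant, and $\psi(p_\Lambda)=1$ \cite[\S2.3]{JNPW}.
We let $\fA$ act on the GNS space $(\cH,\Omega)$ of $\psi$ and set $\cM(X):=\fA(X)''$.
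Since $\psi$ is pure and $\fA=\fA(X)\otimes\fA(X^c)$, each $\cM(X)$ is a factor.

We use the axioms in the following form.
There is an integer $t\geq 1$ such that, for every rectangle $\Lambda$ with at least $t$ sites along each side:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $\Lambda^{+t}\subset\Delta$, then $p_\Delta ap_\Delta=\psi(a)p_\Delta$ for all $a\in\fA(\Lambda)$.
\item\label{L2} Distinguish any one side of $\Lambda$, and let $\Lambda'$ consist of the $t$ rows or columns of $\Lambda$ nearest to it.
Write $\Lambda\Subset\Delta$ if $\Delta$ is obtained by moving each of the other three sides outward by at least $t$.
For every $a\in\fA(\Lambda)$, there is an $a'\in\fA(\Lambda')$ such that
\[
p_\Delta ap_\Delta=a'p_\Delta=p_\Delta a'\qquad\text{whenever }\Lambda\Subset\Delta.
\]
\end{enumerate}
Indeed, \ref{L1} is (LTO1).
For the smallest $\Delta$ with $\Lambda\Subset\Delta$, (LTO2) and (LTO3) give $p_\Delta ap_\Delta\in\fB(\Lambda'\Subset\Delta)$, and the definition of this algebra gives \ref{L2}.
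The axiom (LTO4) is needed only to define the unreduced net $\fB$.

In any representation of $\fA$ and for any $Y\subset\bbR^2$, we write $P_Y:=\bigwedge_{\Delta\subset Y}p_\Delta$, where $\Delta$ runs over rectangles of sites.
On $\cH$ we have $P_Y\in\cM(Y)$ and $P_Y\Omega=\Omega$.

\subsection{Two elementary moves}

We start with Arveson's commutant lifting lemma \cite[Thm.~1.3.1]{Arv}.

\begin{lem}\label{lem:lift}
Let a unital $\rm C^*$-algebra $D$ act on Hilbert spaces $H_1,H_2$, and let $e_i\in B(H_i)$ be projections.
Suppose $S=e_2Se_1$ satisfies $S(e_1ae_1)=(e_2ae_2)S$ for all $a\in D$.
Then there is a bounded $D$-intertwiner $\widetilde S:H_1\to H_2$ with $\widetilde Se_1=S$.
\end{lem}
\begin{proof}
The operator $S^*S$ commutes with $e_1De_1$, and so with every positive matrix $(e_1a_i^*a_je_1)_{i,j}$.
Hence $\|\sum a_iS\eta_i\|\leq\|S\|\,\|\sum a_i\eta_i\|$ for $\eta_i\in e_1H_1$.
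Define $\widetilde S(\sum a_i\eta_i):=\sum a_iS\eta_i$ on $[De_1H_1]$, and extend by zero.
\end{proof}

The first move below shortens a leg of the support of an operator, and the second deepens a notch in it.
The second is an instance of the complementarity principle of operator algebra error correction \cite{BKK}.

\begin{lem}\label{lem:moves}
Let $\Lambda\Subset\Delta$, and let $x\in\fA(Z)$ with $Z$ bounded.
There is an $x'$ with $x'p_\Delta=p_\Delta xp_\Delta$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x'\in\fA((Z\setminus\Lambda)\cup\Lambda')$, provided that $Z\cap\Delta\subset\Lambda$;
\item $x'\in\fA((Z\cup\Delta)\setminus\Lambda)$, provided that $Z\cap\Lambda'=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Tensor factors outside $\Delta$ commute with $p_\Delta$, so we may assume $x\in\fA(Z\cap\Delta)$.
Then (a) is \ref{L2}.
For (b), let $a\in\fA(\Lambda)$.
The operator $a'$ from \ref{L2} commutes with both $x$ and $p_\Delta$, so $p_\Delta xp_\Delta$ commutes with $p_\Delta ap_\Delta$.
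Lemma~\ref{lem:lift}, applied on the Hilbert space of $\Delta$, gives the required $x'$ in $\fA(\Lambda)'\cap\fA(\Delta)=\fA(\Delta\setminus\Lambda)$.
\end{proof}

\subsection{Retraction along a collapse}

A \emph{complex} is a finite subcomplex of the square grid with vertex set $8t\bbZ^2$, identified with the union of its closed cells.
A non-empty complex is acyclic exactly when it and its complement are connected.

\begin{prop}\label{prop:collapse}
Let $K_0\subset K$ be acyclic complexes, and let $x\in\fA(K)$.
There are rectangles $\Delta_1,\dots,\Delta_n$, each contained in the $4t$-neighborhood of a cell of $K$ not in $K_0$, and an $x'\in\fA(K_0^{+3t})$, such that
\[
x'P_Y=p_{\Delta_n}\cdots p_{\Delta_1}xP_Y
\]
in every representation and for every $Y$ containing all the $\Delta_i$.
\end{prop}
\begin{proof}
We first check that $K$ collapses to $K_0$.
If some faces of $K$ are not in $K_0$, their sum is not a relative cycle mod $2$, because $H_2(K,K_0;\bbZ/2)=0$.
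So some edge outside $K_0$ lies in exactly one face of $K$.
Removing this edge and this face preserves acyclicity.
When no such faces remain, $K/K_0$ is a tree, and we remove its leaves one at a time.

We follow each removal with one move of Lemma~\ref{lem:moves}.
A move gives $x'P_Y=p_\Delta xP_Y$, so only the supports need to be tracked.
In both stages, $K$ and $\widetilde K$ denote the complexes before and after a removal.

\emph{Removing a face.}
For a face $F$ of the grid, let $F^\circ$ be the set of its points at distance more than $t$ from $\partial F$.
We keep the support inside
\[
Z_1(K):=K^{+2t}\setminus\textstyle\bigcup_{F\not\subset K}F^\circ ,
\]
which contains $K$.
Say we remove $F=[0,8t]^2$ and its top edge, so that the face $G$ above $F$ is not in $K$.
Take
\[
\Lambda=(t,7t)\times(t,10t],\qquad \Delta=(0,8t)\times(0,10t],
\]
with the top side distinguished.
Then $\Lambda'\subset G^\circ$ misses $Z_1(K)$, so move (b) applies.
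The set $\Delta\setminus\Lambda$ lies within $2t$ of the three remaining edges of $F$ and within $t$ of the grid lines, so it lies in $Z_1(\widetilde K)$.
Moreover, $\Lambda$ contains $F^\circ$ and the set $(2t,6t)\times(2t,10t]$, which contains $K^{+2t}\setminus\widetilde K^{+2t}$.
Hence the new support lies in $Z_1(\widetilde K)$.

\emph{Removing a leaf.}
Now we keep the support inside the union $Z_2(K)$ of $K^{+2t}$ and the squares $v^{+3t}$ around the vertices $v$ of $K$.
Say we remove $v=(0,8t)$ and its only edge $e$, whose other end is $u=(0,0)$.
Take
\[
\Lambda=[-3t,3t]\times(2t,11t],\qquad\Delta=[-4t,4t]\times(2t,12t],
\]
with the bottom side distinguished.
The points of $K$ within $2t$ of $\Delta$ lie on $e$, and the only vertices within $3t$ of $\Delta$ are $u$ and $v$.
So $Z_2(K)\cap\Delta\subset\Lambda$, and move (a) applies.
Since $Z_2(K)\setminus Z_2(\widetilde K)\subset\Lambda$ and $\Lambda'\subset u^{+3t}$, the new support lies in $Z_2(\widetilde K)$.

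At the end, the support lies in $Z_2(K_0)\subset K_0^{+3t}$.
\end{proof}

From now on, $c:=15t$.

\begin{prop}\label{prop:star}
Let $S\subset\bbR^2$ be star-shaped.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every local $x\in\fA$, there are a local $x'\in\fA(S^{+c})$ and a finite product $q$ of projections $p_\Delta$ with $\Delta\subset S^c$ such that $x'P_{S^c}=qxP_{S^c}$ in every representation.
\item $P_{S^c}\cH\subset[\fA(S^{+c})\Omega]$.
\item For $x\in\fA(S)$, we have $P_{S^{+c}}xP_{S^{+c}}=\psi(x)P_{S^{+c}}$ in every representation.
\end{enumerate}
\end{prop}
\begin{proof}
Let $S$ be star-shaped about $o$, and let $Q$ be a square complex containing $o$ and the support of a given local $x$.
Let $K(S)$ be the union of the faces of $Q$ meeting $S$, together with the bounded components of the complement of that union.
As $S\cap Q$ is connected, $K(S)$ is an acyclic subcomplex of $Q$.
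If $z$ has distance more than $8t$ from $S$, then so does $o+\lambda(z-o)$ for all $\lambda\geq1$.
Such a $z$ therefore lies in the unbounded component, and so $K(S)\subset S^{+8t}$.

For (a), note that $S^{+4t}$ is also star-shaped about $o$, and apply Proposition~\ref{prop:collapse} to $K(S^{+4t})\subset Q$.
Every removed cell lies in a face missing $S^{+4t}$, so the rectangles miss $S$.
The final support lies in $S^{+(4t+8t+3t)}$.

For (b), let $\xi\in P_{S^c}\cH$.
Then $q\xi=\xi$, so $\|\xi-x'\Omega\|=\|q(\xi-x\Omega)\|\leq\|\xi-x\Omega\|$.
The right side can be made arbitrarily small.

For (c), we may assume $x$ is local.
Collapse $K(S)$ to a vertex $v$, and then apply \ref{L1} to $v^{+3t}\subset v^{+4t}$.
All the rectangles used lie in $S^{+12t}$.
Hence the compression of $x$ is a scalar which does not depend on the representation, and evaluating on $\Omega$ shows that it is $\psi(x)$.
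\end{proof}

\section{Haag duality and superselection sectors}\label{sec:HD}

Cones may have any opening angle in $(0,2\pi)$, and may include any part of their boundary.
We note that if $X$ is a closed convex cone and $W=X^{+r}$, then $W^c$ is star-shaped.
Indeed, take a translate of $X$ containing $W$ whose apex $o$ is not in $W$.
Any ray from $o$ which enters $W$ has its direction in $X$, and so it stays in $W$.

\subsection{Bounded spread Haag duality}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $X$ be a closed convex cone, let $W:=X^{+3c}$, and let $T\in\fA(X^c)'$.
We show that $T\in\cM(W)$.

Fix $x\in\fA(X)$.
The vector $Tx\Omega$ is fixed by $P_{X^c}$, so by Proposition~\ref{prop:star}(b) there are $z_n\in\fA(X^{+c})$ with $z_n\Omega\to Tx\Omega$.
By Proposition~\ref{prop:star}(c),
\[
\|(z_n-z_k)P_{X^{+2c}}\|=\|(z_n-z_k)\Omega\|,
\]
so $z_nP_{X^{+2c}}$ converges in norm to some $y\in\cM(W)$.
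The set $U:=(W^c)^{+c}$ is disjoint from $X^{+2c}$.
Thus for $u\in\fA(U)$,
\[
Txu\Omega=uTx\Omega=\lim z_nu\Omega=yu\Omega.
\]
Since $P_W\cH\subset[\fA(U)\Omega]$ by Proposition~\ref{prop:star}(b), we get $TxP_W=yP_W\in\cM(W)$.

Now consider the weakly closed right ideal $\mathcal J:=\{w\in\cM(W):Tw\in\cM(W)\}$.
It contains $\fA(X)P_W$.
It is stable under left multiplication by $\fA(W\setminus X)$, which commutes with $T$, so it contains $\cM(W)P_W$.
As $P_W$ is a non-zero projection in the factor $\cM(W)$, the ranges of these operators span $\cH$.
Hence $1\in\mathcal J$, that is, $T\in\cM(W)$.

Set $h:=3c+1$.
The theorem follows for convex $\Lambda$ by taking $X=\overline\Lambda$.
If $\Lambda$ is not convex, the points at distance at least $h$ from $\Lambda$ form a closed convex cone $X$ with $X^{+3c}\subset\Lambda^c$.
So $\fA(X^c)'\subset\cM(\Lambda^c)$, and taking commutants gives $\cM(\Lambda^c)'\subset\cM(X^c)\subset\cM(\Lambda^{+h})$.
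\end{proof}

\subsection{Sectors with finitely many excitations}

\begin{defn}
A \emph{superselection sector} is a representation $(\pi,\cH_\pi)$ of $\fA$ whose restriction to $\fA(\Lambda^c)$ is unitarily equivalent to $\cH$ for every cone $\Lambda$.
Morphisms are intertwiners of $\fA$.
The category $\Sec(\psi)$ consists of the sectors with $\dim\End(\pi)<\infty$, together with a zero object.
\end{defn}

The cone algebras $\cM(\Lambda)$ are infinite factors.
To see this, note that some $p_\Delta\neq1$ by \ref{L1}, and that $\Lambda$ contains infinitely many disjoint translates of $\Delta$.
A tracial state on $\cM(\Lambda)$ would restrict to the product trace on $\fA(\Lambda)$, and so it would vanish on $P_\Lambda\neq0$.
This is impossible in a finite factor.

\begin{prop}\label{prop:finite}
Let $D\subset\bbR^2$ be a closed rectangle, possibly a segment.
\begin{enumerate}[label=\textup{(\alph*)}]
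\item The space $P_{D^c}\cH_\pi$ is finite dimensional for every irreducible representation $\pi$, and it is non-zero for only finitely many equivalence classes of them.
\item If $\cH_\pi\neq0$ is separable and $P_{D^c}\cH_\pi$ is cyclic, then $\pi$ is a sector, and it is a direct sum of irreducible sectors from the finite list in \textup{(a)}.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:star}(a) in the universal representation.
It shows that $P_{D^c}\fA^{**}P_{D^c}=P_{D^c}\fA(D^{+c})P_{D^c}$, which is finite dimensional.
So the central support of $P_{D^c}$ cuts $\fA^{**}$ down to a finite direct sum of type $\rm I$ factors, in which $P_{D^c}$ has finite rank.
This proves (a), and it gives the decomposition in (b).
The summands again satisfy the hypothesis of (b), so it remains to show that $\pi$ is a sector.

The vectors $\eta=\pi(a)\eta_0$ with $a$ local and $\eta_0\in P_{D^c}\cH_\pi$ are total.
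Each is fixed by $P_{D_1^c}$ for some larger rectangle $D_1$.
Given a cone $\Lambda$, choose a closed convex cone $X\supset D_1^{+c}$ whose directions lie in the interior of those of $\Lambda$.
By Proposition~\ref{prop:star}(c) for $S=X^c$, the functional of $\eta$ agrees with $\|\eta\|^2\psi$ on $\fA(X^c)$.
The set $\Lambda^c\cap X$ is bounded, and adding finitely many sites does not affect normality of a positive functional.
Hence $\pi|_{\fA(\Lambda^c)}$ extends normally to the factor $\cM(\Lambda^c)$.

The same holds for $\Lambda$ in place of $\Lambda^c$.
So the commutant of $\fA(\Lambda^c)$ contains a unital copy of the infinite factor $\cM(\Lambda)$, both on $\cH_\pi$ and on $\cH$.
Separable quasi-equivalent representations with properly infinite commutants are unitarily equivalent.
\end{proof}

\section{The reduced boundary net}\label{sec:boundary}

\subsection{Compression to the boundary}

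Let $\bbH:=\{y\leq0\}$, $P:=P_\bbH$, and $\cK:=P\cH$.
For an interval $I\subset\bbZ$ with at least $t$ sites, set
\[
\fB_0(I):=P\,\fA\bigl(I\times(-\infty,0]\bigr)\,P\subset B(\cK).
\]
By \ref{L2}, every $b\in\fB_0(I)$ equals $\tilde bP$ for a \emph{lift} $\tilde b\in\fA(I\times(-t,0])$ which commutes with $P_\bbH$ in every representation.
So the $\fB_0(I)$ are finite dimensional $\rm C^*$-algebras, and disjoint intervals give commuting algebras.
For $F\subset\bbZ$, let $\fB_0(F)$ be the $\rm C^*$-algebra generated by the intervals in $F$, and put $\fB_0:=\fB_0(\bbZ)$.
We use abbreviations such as $\fB_0(\leq a)$ for half-lines.

Elements of the boundary algebra $\fB$ of \cite[\S2.4]{JNPW} have the form $\tilde bp_\Delta$, and $\tilde bp_\Delta\mapsto\tilde bP$ maps $\fB$ onto $\fB_0$.
Since $\cK=[\fA(\bbH^c)\fB_0\Omega]$ and $\fA(\bbH^c)$ commutes with $\fB_0$, the kernel of this map is the kernel of the GNS representation of $\psi_\fB$.
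This agrees with the definition of $\fB_0$ in the introduction.

For a non-empty interval $J$, define
\[
\fN:=\fB_0\otimes\fA(\bbH^c),\qquad\fN(J):=\fB_0(J^c)\otimes\fA(\bbH^c).
\]
These algebras act on $\cK$.
Let $\bbE:\fA\to\fN$ be the unital completely positive map with $\bbE(a\otimes g)=PaP\otimes g$ for $a\in\fA(\bbH)$ and $g\in\fA(\bbH^c)$.
Its range is dense.
We have
\begin{equation}\label{eq:Eloc}
\bbE(\fA(Z))\subset\fN(J)
\end{equation}
in two situations.
The first is when $Z\cap\bbH$ lies entirely to the left, or entirely to the right, of the columns over $J$; this case is immediate.
The second is when $Z$ misses $J^{+t}\times(-\infty,0]$.
In that case, for local $a_L,a_R\in\fA(\bbH)$ to the left and right of this half-strip, \ref{L2} gives $Pa_La_RP=a_L'Pa_RP=\bbE(a_L)\bbE(a_R)$.

For a representation $\pi$, put $\cK_\pi:=P_\bbH\cH_\pi$.
Call $\pi$ \emph{admissible} if $\cK_\pi$ is cyclic and carries a representation of $\fN$ in which $\bbE(x)$ acts as the compression of $\pi(x)$.
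Every sector is admissible: it is equivalent to $\cH$ on $\fA(\bbH)$, and $[\fA(\bbH)\cK]=\cH$ because $\cM(\bbH)$ is a factor.

\begin{lem}\label{lem:induce}
The functor $\pi\mapsto\cK_\pi$ is an equivalence from admissible representations of $\fA$ to representations of $\fN$.
\end{lem}
\begin{proof}
It is faithful by cyclicity and full by Lemma~\ref{lem:lift}.
Given a representation $\mathcal L$ of $\fN$, let $\pi$ be the minimal Stinespring dilation of $\fA\to\fN\to B(\mathcal L)$.
Since $\bbE(p_\Delta)=1$ for $\Delta\subset\bbH$, we have $\mathcal L\subset\cK_\pi$.
For local $x$ and all large $\Delta\subset\bbH$, \ref{L2} gives $\bbE(x^*p_\Delta x)=\bbE(x)^*\bbE(x)$.
Thus for $\eta\in\mathcal L$, the vector $\pi(p_\Delta x)\eta$ has the same norm as its projection $\bbE(x)\eta$ onto $\mathcal L$.
So it lies in $\mathcal L$, and $\cK_\pi=\mathcal L$.
\end{proof}

\subsection{Haag duality on the boundary}

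\begin{prop}\label{prop:BHD}
There is a constant $\kappa$ such that, for every interval $J$, the commutant of $\fN(J)$ on $\cK$ is contained in $\fB_0(J^{+\kappa})$.
In particular, $\fB_0$ satisfies weak algebraic Haag duality: $\fB_0(J^c)'\cap\fB_0\subset\fB_0(J^{+\kappa})$.
\end{prop}
\begin{proof}
Let $J=[j_1,j_2]$, and let $b$ commute with $\fN(J)$.
The cone
\[
\Gamma:=\{(x,y):j_1-t+y\leq x\leq j_2+t-y\}
\]
contains $J^{+t}\times(-\infty,0]$.
By \eqref{eq:Eloc} and Lemma~\ref{lem:lift}, there is a $w\in\fA(\Gamma^c\cup\bbH^c)'$ with $wP=b$.
Theorem~\ref{thm:D} gives $w\in\cM(\Gamma^{+h})$.
Since $w$ commutes with the full matrix algebra $\fA(\Gamma^{+h}\setminus\bbH)$, in fact $w\in\cM(\Gamma^{+h}\cap\bbH)$.

Let $a\in\fA(\Gamma^{+h}\cap\bbH)$ be local, and put $J_1:=J^{+(2h+2t)}$.
In the rows $-t<y\leq0$, the support of $a$ lies over $J_1$.
Apply Lemma~\ref{lem:moves}(a) to a large rectangle with top side on $y=-t$.
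This retracts the rest of the support to a bar $R\times(-2t,-t]$, where $R\supset J_1^{+t}$.
Two more such moves, applied to the parts of the bar to the left and right of $J_1$, shorten the bar to $J_1^{+t}\times(-2t,-t]$.
The three rectangles $\Delta$ can be taken inside $\bbH$, so $PaP\in\fB_0(J_1^{+t})$.
This algebra is finite dimensional, hence weakly closed, so it also contains $b=PwP$.
\end{proof}

The projections onto $[\fN(J)\fB_0(J^{+n})\Omega]$ increase to $1$ as $n\to\infty$, and they lie in the finite dimensional algebra $\fN(J)'$.
So for each $J$ there is an interval $J'\supset J$ with
\begin{equation}\label{eq:cyclic}
\cK=[\fN(J)\fB_0(J')\Omega].
\end{equation}
By translation invariance, we may take $J'=J^{+n}$ with $n$ depending only on the length of $J$.

\subsection{Simplicity}

We also need \eqref{eq:cyclic} with the two algebras in the opposite order.

\begin{prop}\label{prop:cover}
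There is a constant $m$ such that $\cK=[\fB_0(I^{+m})\fN(I)\Omega]$ for every interval $I$ with at least $t$ sites.
\end{prop}
\begin{proof}
Choose $m\geq t$ so that \eqref{eq:cyclic} holds with $J'=J^{+m}$ whenever $J$ is a single site.
Write $I=\{n:a+m<n<b-m\}$, so that $a+m<b-m-t$.
Applying \eqref{eq:cyclic} at $a$ and at $b$ gives
\begin{equation}\label{eq:twocuts}
\cK=[\fA(\bbH^c)\fB_0(>a)\fB_0(\leq a+m)\Omega]=[\fA(\bbH^c)\fB_0(<b)\fB_0(\geq b-m)\Omega].
\end{equation}
Let $Z:=\bbH^c\cup\{x<b\}$, and let $e\in\fA(Z)'$ be the projection onto $[\fA(Z)\cK]$.
By the second formula in \eqref{eq:twocuts}, its range is $[\fA(Z)\fB_0(\geq b-m)\Omega]$.

Let $u\in\fA(Z^c)$, and put $W:=\{x<b-m\}\subset Z$.
The vector $eu\Omega$ is fixed by $P_W$.
The projection $P_W$ commutes with $\fA(W^c)$, which contains the lifts from $\fB_0(\geq b-m)$.
For local $w\in\fA(W)$, \ref{L2} gives $P_Ww\Omega=w'\Omega$ with $w'$ supported in the last $t$ columns of $W$.
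Applying $P_W$ to the range of $e$, we conclude that
\begin{equation}\label{eq:eu}
eu\Omega\in\bigl[\fA\bigl(Z\cap\{x\geq b-m-t\}\bigr)\,\fB_0(\geq b-m)\,\Omega\bigr].
\end{equation}

Put $Y:=\bbH^c\cup\{a<x<b\}\subset Z$.
By the first formula in \eqref{eq:twocuts}, $\cK$ lies in the closed span of the vectors $g\tilde fu\Omega$ with $g\in\fA(Y)$, $f\in\fB_0(\leq a+m)$ local, and $u\in\fA(Z^c)$.
Now $e$ fixes $\cK$ and commutes with $g\tilde f$.
Also, $\tilde f$ commutes with $\fA(\{x\geq b-m-t\})$.
So \eqref{eq:eu} yields
\[
\cK\subset[\fA(Y)\,\fB_0(\leq a+m)\,\fB_0(\geq b-m)\,\Omega].
\]
Applying $P$ finishes the proof, since $\bbE(\fA(Y))=\fB_0(I^{+m})\otimes\fA(\bbH^c)$.
\end{proof}

\begin{prop}\label{prop:simple}
The $\rm C^*$-algebra $\fB_0$ is simple.
\end{prop}
\begin{proof}
A non-zero closed ideal meets some $\fB_0(I)$, so it contains a non-zero positive local element $b$.
As $\cK=[\fA(\bbH^c)\fB_0\Omega]$, we may replace $b$ by $f^*bf$ with $f$ local and enlarge $I$ to arrange that $\psi(\tilde b)>0$.

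Let $\Delta:=(I\times(-t,0])^{+t}$ and $I_1:=I^{+t}$.
By \ref{L1}, $\bbE(p_\Delta)b\Omega=\psi(\tilde b)\Omega$, and $\bbE(p_\Delta)\in\fB_0(I_1)\otimes\fA(\bbH^c)$.
Hence the central support $z$ of $b$ in $\fB_0(I_1)$ fixes $\Omega$, and so it fixes $\fN(I_1)\Omega$.
Proposition~\ref{prop:cover} now gives $\cK=[\fB_0(I_1^{+m})z\cK]$.
Thus $z$ has central support $1$ in $\fB_0(I_1^{+m})$, and the ideal contains $1$.
\end{proof}

\section{Bulk topological order from the reduced boundary net}\label{sec:bulk}

We recall the definition from \cite{Jon24}.
A finite family $(\xi_i)$ in a $\fB_0$--$\fB_0$ correspondence $X$ is a \emph{basis localized in $J$} if the $\xi_i$ commute with $\fB_0(J^c)$ and $\sum\xi_i\langle\xi_i|\xi\rangle=\xi$ for all $\xi\in X$.
The objects of $\DHR(\fB_0)$ are the correspondences with a basis localized in every sufficiently long interval.
Under weak algebraic Haag duality, this category has a unitary braiding.
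It is given by $u_{X,Y}(\xi_i\boxtimes\eta_j)=\eta_j\boxtimes\xi_i$, where the basis $(\xi_i)$ of $X$ is localized far to the left of the basis $(\eta_j)$ of $Y$.

\subsection{From sectors to bimodules}

\begin{construction}
For an admissible $\pi$ and an interval $J$, set
\[
X_\pi(J):=\Hom_{\fN(J)}(\cK,\cK_\pi).
\]
Let $X_\pi$ be the norm closure of the union of these spaces.
For $\xi,\eta\in X_\pi(J)$, Proposition~\ref{prop:BHD} shows that $\langle\xi|\eta\rangle:=\xi^*\eta$ lies in $\fB_0$.
Each $X_\pi(J)$ is stable under composition with $\fB_0(J)$ on either side.
So $X_\pi$ is a $\fB_0$--$\fB_0$ correspondence.
An intertwiner $T:\pi\to\sigma$ induces the bimodule map $\xi\mapsto T\xi$, and we obtain a $*$-functor.
\end{construction}

\begin{lem}\label{lem:excite}
Let $\pi$ be admissible, and for an interval $J$ let $D_J$ be the segment $J\times\{0\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
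\item If $\Delta$ misses $D_J$, then $\bbE(p_\Delta)\in\fN(J)$.
\item If $\xi\in X_\pi(J)$, then $\xi\Omega\in P_{D_J^c}\cH_\pi$.
\item If $[X_\pi(J)\cK]=\cK_\pi$ and $J'$ is as in \eqref{eq:cyclic}, then $P_{D_{J'}^c}\cH_\pi$ is cyclic.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), $\Delta$ lies below, above, to the left, or to the right of $D_J$.
In the first case $\bbE(p_\Delta)=1$, and the others follow from \eqref{eq:Eloc}.
For (b), we get $\bbE(p_\Delta)\xi\Omega=\xi\bbE(p_\Delta)\Omega=\xi\Omega$, so $\pi(p_\Delta)$ fixes $\xi\Omega$.
For (c), \eqref{eq:cyclic} gives $\cK_\pi=[\fN(J)X_\pi(J')\Omega]$, and we apply (b).
\end{proof}

The next proposition says that a bulk charge can be absorbed in any boundary interval of a fixed length.

\begin{prop}\label{prop:dense}
There is a constant $\ell$ such that $[X_\pi(J)\cK]=\cK_\pi$ for every sector $\pi$ and every interval $J$ with at least $\ell$ sites.
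\end{prop}
\begin{proof}
Let $I:=[-2c-t,2c+t]$ and $J:=I^{+m}$.
It suffices to treat this $J$, since the argument can be translated.
Consider the cones $\Gamma:=\{y\leq-|x|\}\subset\bbH$ and $\Gamma_1:=\{y\geq|x|+1\}\subset\bbH^c$.
Both lie in the star-shaped set $S:=\{|x|\leq|y|\}$.
Choose unitaries $V,V_1:\cH\to\cH_\pi$ which intertwine $\fA(\Gamma^c)$ and $\fA(\Gamma_1^c)$ respectively.

For local $a\in\fA(S^{+c}\cap\bbH)$, put $\xi_a:=P_\bbH VaP$.
The lifts of local elements of $\fB_0(I^c)$ are supported outside $S^{+c}$, as $S^{+c}=\{|x|\leq|y|+2c\}$.
So they commute with $a$ and are intertwined by $V$, and the same is true of $\fA(\bbH^c)$.
Hence $\xi_a\in X_\pi(I)$.

For $g\in\fA(\Gamma_1)$, the vector $V^*V_1g\Omega$ is fixed by $P_{S^c}$.
By Proposition~\ref{prop:star}(b), it lies in $[\fA(S^{+c})\Omega]$.
Now $V_1$ intertwines $\fA(\bbH^c\setminus\Gamma_1)$ and $V$ intertwines $\fA(\bbH^c)$, so
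\[
V_1\fA(\bbH^c)\Omega\subset[\pi(\fA(\bbH^c))\,V\,\fA(S^{+c}\cap\bbH)\,\Omega].
\]
The left side lies in $\cK_\pi$, because $V_1$ intertwines $\fA(\bbH)$.
Applying $P_\bbH$ gives $V_1\fA(\bbH^c)\Omega\subset[X_\pi(I)\cK]$.
Finally, $V_1$ maps $\cK$ onto $\cK_\pi$ and intertwines $\fB_0$.
By Proposition~\ref{prop:cover},
\[
\cK_\pi=[\fB_0(J)\fB_0(I^c)V_1\fA(\bbH^c)\Omega]\subset[\fB_0(J)X_\pi(I)\cK]\subset[X_\pi(J)\cK].\qedhere
\]
\end{proof}

\begin{thm}\label{thm:equiv}
There are finitely many irreducible sectors up to equivalence, and every sector is a direct sum of them.
The functor $\pi\mapsto X_\pi$ is an equivalence of $\rm C^*$-categories $\Sec(\psi)\to\DHR(\fB_0)$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:dense} and Lemma~\ref{lem:excite}(c), there is a single segment $D$ such that $P_{D^c}\cH_\pi$ is cyclic for every sector.
The first sentence follows from Proposition~\ref{prop:finite}.

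\emph{The functor is well defined.}
Let $\pi\in\Sec(\psi)$, and let $J$ have at least $\ell$ sites.
By \eqref{eq:cyclic}, an element $\xi\in X_\pi(J)$ is determined by the map $b\mapsto\xi b\Omega$ on $\fB_0(J')$.
This map takes values in $P_{D_{J'}^c}\cH_\pi$, which is finite dimensional by Proposition~\ref{prop:finite}(a).
So $X_\pi(J)$ is finite dimensional.
Take a maximal family of non-zero partial isometries $\xi_i\in X_\pi(J)$ with orthogonal ranges; it is finite.
By Proposition~\ref{prop:dense} and polar decomposition, $\sum\xi_i\xi_i^*=1$ on $\cK_\pi$.
This is a basis localized in $J$.

\emph{Full faithfulness.}
Suppose $\pi$ and $\sigma$ are admissible, and that $\sum\xi_i\xi_i^*=1$ on $\cK_\pi$ for finitely many $\xi_i\in X_\pi(J)$.
For a bimodule map $R:X_\pi\to X_\sigma$, the operator $R_0:=\sum R(\xi_i)\xi_i^*$ is the unique one with $R_0\xi=R(\xi)$ for all $\xi\in X_\pi$.
It intertwines $\fB_0$ because $R$ is a bimodule map.
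It intertwines $\fA(\bbH^c)$ because every element of $X_\pi$ and $X_\sigma$ does.
By Lemma~\ref{lem:induce}, $R$ comes from a unique intertwiner $\pi\to\sigma$.
When $\sigma=\pi$, the map $R$ is determined by the elements $\xi_i^*R(\xi_j)\in\fB_0(J^{+\kappa})$.
So the existence of such $\xi_i$ forces $\dim\End(\pi)<\infty$.

\emph{Essential surjectivity.}
Let $0\neq X\in\DHR(\fB_0)$ have a basis $(\xi_i)$ localized in $J$.
The non-zero separable Hilbert space $X\boxtimes_{\fB_0}\cK$ is a representation of $\fN$, with $\fA(\bbH^c)$ acting on the second factor.
By Lemma~\ref{lem:induce}, it is $\cK_\pi$ for an admissible $\pi$.
The operators $L_\xi:\eta\mapsto\xi\boxtimes\eta$ satisfy
\[
L_\xi^*L_{\xi'}=\langle\xi|\xi'\rangle,\qquad L_{\xi_i}\in X_\pi(J),\qquad\textstyle\sum L_{\xi_i}L_{\xi_i}^*=1.
\]
Hence $\xi\mapsto L_\xi$ is a unitary isomorphism $X\cong X_\pi$.
By Lemma~\ref{lem:excite}(c) and Proposition~\ref{prop:finite}(b), $\pi$ is a sector.
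By the previous paragraph, it lies in $\Sec(\psi)$.
\end{proof}

\subsection{Fusion and braiding}

By Theorem~\ref{thm:D}, the construction of \cite{Oga22,BBC} applies, and we recall its outcome.
Call a cone \emph{allowed} if its closed arc of directions omits the upward direction.
Let $\fA^{\rm a}$ be the $\rm C^*$-algebra generated by the $\cM(\Lambda)$ for allowed $\Lambda$.
A sector $\rho$ on $\cH$ is \emph{localized} in $\Lambda$ if it is the identity on $\fA(\Lambda^c)$.
Up to equivalence, a sector can be localized in any cone, and we use those localized in $\bbH$.

Each such $\rho$ extends uniquely to an endomorphism of $\fA^{\rm a}$ which is normal on every allowed $\cM(\Lambda)$, and intertwiners lie in $\fA^{\rm a}$.
The tensor product is composition, with $T\otimes T'=T\rho(T')$ when $T$ has source $\rho$.
The braiding $\varepsilon_{\rho,\sigma}:\rho\sigma\to\sigma\rho$ is natural.
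It equals $1$ when $\rho$ and $\sigma$ are localized in sufficiently separated cones in $\bbH$, with the cone of $\rho$ on the right.
This fixes an orientation; the other choice reverses the braiding.

\begin{prop}\label{prop:braided}
The category $\Sec(\psi)$ is closed under tensor products, and the equivalence of Theorem~\ref{thm:equiv} can be made a unitary braided tensor equivalence.
\end{prop}
\begin{proof}
View $\xi\in X_\rho$ as the operator $\rho(P)\xi P$ on $\cH$.
It commutes with $\fA(\bbH^c)$, so it lies in $\cM(\bbH^{+h})\subset\fA^{\rm a}$.
The left action of $b\in\fB_0\subset\cM(\bbH)$ on $X_\rho$ is multiplication by $\rho(b)$.
Define
\[
\mu_{\rho,\sigma}:X_\rho\boxtimes X_\sigma\to X_{\sigma\rho},\qquad\xi\boxtimes\eta\mapsto\sigma(\xi)\eta.
\]
If $\xi$ and $\eta$ intertwine $\fN(J)$, then so does $\sigma(\xi)\eta$.
The map is balanced and bimodular, and it is isometric because $(\sigma(\xi)\eta)^*\sigma(\xi')\eta'=\eta^*\sigma(\xi^*\xi')\eta'$.
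For localized bases $(\xi_i)$ and $(\eta_j)$, we have
\[
\sum_{i,j}\sigma(\xi_i)\eta_j\eta_j^*\sigma(\xi_i)^*=\sigma\rho(P).
\]
Hence $\mu_{\rho,\sigma}$ is unitary, and $\sigma\rho\in\Sec(\psi)$ by the proof of Theorem~\ref{thm:equiv}.
Naturality, associativity, and unitality are immediate from the formula.

We claim that
\begin{equation}\label{eq:braid}
\mu_{\sigma,\rho}\circ u_{X_\rho,X_\sigma}=\varepsilon_{\sigma,\rho}\circ\mu_{\rho,\sigma}.
\end{equation}
Take a large $a>h$, and consider the quadrants $Q_-:=\bbH\cap\{x\leq-a\}$ and $Q_+:=\bbH\cap\{x\geq a\}$.
By naturality, we may assume $\rho$ and $\sigma$ are localized in well separated cones inside $Q_-$ and $Q_+$ respectively, so that $\varepsilon_{\sigma,\rho}=1$.
Let $\xi\in X_\rho(F)$ with $F\subset(-\infty,-a]$, and let $\eta\in X_\sigma(G)$ with $G\subset[a,\infty)$.

By \eqref{eq:Eloc} and Lemma~\ref{lem:lift}, $\xi=w_-P$ for some $w_-\in\fA(Q_-^c)'\subset\cM(Q_-^{+h})$.
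Likewise, $\eta=w_+P$ with $w_+\in\cM(Q_+^{+h})$.
The cones $Q_\pm^{+h}$ are allowed and disjoint.
So $w_-$ and $w_+$ commute, $\sigma(w_-)=w_-$, and $\rho(w_+)=w_+$.
Therefore
\[
\sigma(\xi)\eta=w_-\sigma(P)\eta=w_-w_+P=w_+w_-P=w_+\rho(P)\xi=\rho(\eta)\xi.
\]
Applying this to bases localized in $F$ and $G$ proves \eqref{eq:braid}.

We have shown that $\DHR(\fB_0)$ is braided equivalent to $\Sec(\psi)$ with the opposite tensor product and the braiding $\varepsilon_{\sigma,\rho}$.
Any braided category is braided equivalent to this opposite, by the identity functor with the braiding as its tensorator.
\end{proof}

\subsection{Conjugates}

To construct a conjugate, we create a pair and move one partner to infinity, as in the construction of left inverses in \cite{DHR}.
The last step of the proof is Longo's criterion for finite index \cite{Lon}, whose short argument we include.

\begin{prop}\label{prop:rigid}
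Every irreducible $\rho\in\Sec(\psi)$ has a conjugate in $\Sec(\psi)$.
\end{prop}
\begin{proof}
Let $\xi_1,\dots,\xi_r\in X_\rho(J)$ be a basis.
By Proposition~\ref{prop:dense} and \eqref{eq:cyclic}, there are intervals $J_k$ tending to $+\infty$ and $\eta_k\in X_\rho(J_k)$ with $\|\eta_k\Omega\|=1$.
Put $\zeta_{k,i}:=\xi_i^*\eta_k\Omega\in\cK$, so that $\sum_i\xi_i\zeta_{k,i}=\eta_k\Omega$ and $\sum_i\|\zeta_{k,i}\|^2=1$.
Pass to a subsequence along which the functionals $\langle\zeta_{k,i}|\cdot\,\zeta_{k,j}\rangle$ on $\fN$ converge weak-$*$.
The GNS construction gives a non-zero representation $\cK_\pi$ of $\fN$, generated by vectors $\zeta_1,\dots,\zeta_r$ with these limiting functionals.
Here $\pi$ is admissible, by Lemma~\ref{lem:induce}.

If $\Delta$ misses $D_J$, then $\bbE(p_\Delta)\in\fN(J)\cap\fN(J_k)$ for large $k$.
So $\bbE(p_\Delta)$ fixes $\zeta_{k,i}$, and hence it fixes $\zeta_i$.
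By Proposition~\ref{prop:finite}(b), $\pi$ is a direct sum of irreducible sectors.

Consider $\Theta:=\sum\xi_i\boxtimes\zeta_i\in X_\rho\boxtimes\cK_\pi$.
For local $n\in\fN$,
\[
\langle\Theta|n\Theta\rangle=\lim_k\langle\eta_k\Omega|n\eta_k\Omega\rangle=\lim_k\langle\Omega|\eta_k^*\eta_k\,n\Omega\rangle=\langle\Omega|n\Omega\rangle.
\]
The last equality holds because $\eta_k^*\eta_k\in\fB_0(J_k^{+\kappa})$, and $\psi$ factorizes on distant rectangles by \ref{L1}.
So $X_\rho\boxtimes\cK_\pi$ contains $\cK$ as a representation of $\fN$.
For some irreducible summand $\bar\rho$ of $\pi$, there is then a non-zero intertwiner from $\cK$ to $X_\rho\boxtimes\cK_{\bar\rho}\cong\cK_{\bar\rho\rho}$.
By Lemma~\ref{lem:induce} and the braiding, there are isometric intertwiners $R:\id\to\bar\rho\rho$ and $\bar R:\id\to\rho\bar\rho$.

Localize $\rho$ and $\bar\rho$ in a cone $\Lambda$ with $\Lambda^{+h}\subset\bbH$.
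By Theorem~\ref{thm:D}, they restrict to normal endomorphisms of $M:=\cM(\bbH)$, and $R,\bar R\in M$.
Irreducibility gives $\rho(M)'\cap M=\bbC$.
The normal left inverse $\phi:=R^*\bar\rho(\cdot)R$ of $\rho$ has its support in $\rho(M)'\cap M$, so it is faithful.
The intertwiners $\lambda:=\bar R^*\rho(R)$ and $\nu:=R^*\bar\rho(\bar R)$ are scalars, and $|\nu|^2=\phi(\bar R\bar R^*)\neq0$.
Moreover,
\[
\lambda=R^*\bar\rho(\bar R^*)\,\bar\rho\rho(R)R=R^*\bar\rho(\bar R^*)RR=\overline\nu.
\]
Hence $(\lambda^{-1}R,\bar R)$ solves the conjugate equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}]
The theorem combines Propositions~\ref{prop:BHD} and~\ref{prop:simple}, Theorem~\ref{thm:equiv}, and Propositions~\ref{prop:braided} and~\ref{prop:rigid}.
If $\fB$ is simple, the quotient map $\fB\to\fB_0$ is injective, so it identifies the two nets on all sufficiently long intervals.
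If $\psi_\fB$ is faithful, this map is again injective, and then $\fB$ is simple by Proposition~\ref{prop:simple}.
\end{proof}

\section{Example: a product state with non-trivial DHR bimodules}\label{sec:example}

We now prove Theorem~\ref{thm:C}.
The idea is to let the top row of each rectangle carry configurations which no local operator can create from the ground state while respecting the constraints.

\subsection{The model}

Let $G$ be the directed graph with vertices $1,2,3,4$, a loop at each vertex, and an edge $u\to v$ for each $u\in\{1,2\}$ and $v\in\{3,4\}$.
Let $e_0$ be the loop at $1$.
The Hilbert space at a site $z\in\bbZ^2$ has an orthonormal basis of pairs $(e_z,s_z)$, where $e_z$ is an edge of $G$ and $s_z\in\{0,1\}$.
The terms of the Hamiltonian are the diagonal projections onto the following events:
\begin{itemize}
\item $s_z=1$;
\item the range of $e_z$ differs from the source of $e_{z+(1,0)}$;
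\item $e_z\neq e_0$ and $s_{z+(0,1)}=0$.
\end{itemize}
The local ground space $p_\Delta$ is spanned by the configurations with $s\equiv0$, with $e\equiv e_0$ below the top row, and with an arbitrary path in $G$ along the top row.

If $\Lambda\subset\Delta$ misses the top row of $\Delta$, then $p_\Delta\fA(\Lambda)p_\Delta=\bbC p_\Delta$.
This gives (LTO1), with $\psi$ the product state $\bigotimes(e_0,0)$.
It also gives (LTO2)--(LTO4) for the left, right, and bottom sides.

Suppose instead that $\Lambda\Subset\Delta$ along a top side $I$.
A matrix unit $|\alpha\rangle\langle\beta|\in\fA(\Lambda)$ has non-zero compression exactly when $\alpha$ and $\beta$ are ground configurations on $\Lambda$ whose top rows have the same source and the same range.
These matrix units commute with $p_\Delta$ for every such $\Delta$.
Their compressions are linearly independent, because every path can be extended by loops.
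So (LTO2)--(LTO4) hold for the top side as well, and
\[
\fB(I)\cong\bigoplus_{u,v}\End\bigl(\operatorname{span}\{\text{paths of length }\#I\text{ from }u\text{ to }v\}\bigr).
\]

\subsection{The boundary algebra}

The algebra $\fB$ acts faithfully on the $\ell^2$-space of bi-infinite paths.
Such a path is either constant, or it uses exactly one non-loop edge $u\to v$, at some position in $\bbZ$.
So an element of $\fB$ consists of four scalars $\lambda_1,\dots,\lambda_4$ and four operators $T_{uv}$ on $\ell^2(\bbZ)$ such that
\[
T_{uv}-\lambda_v1_{(-\infty,0]}-\lambda_u1_{(0,\infty)}\quad\text{is compact.}
\]
It lies in $\fB(I)$ exactly when each $T_{uv}$ is the direct sum of $\lambda_v$ to the left of $I$, an arbitrary operator on $\ell^2(I)$, and $\lambda_u$ to the right of $I$.

A central element has every $T_{uv}$ scalar.
Then $\lambda_u=\lambda_v$ along every edge, and so the center of $\fB$ is trivial.
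If an element commutes with $\fB(I^c)$, then each $T_{uv}$ commutes with the compact operators on both half-lines of $I^c$.
So $T_{uv}$ is block diagonal, and it is scalar on each half-line.
These scalars must be $\lambda_v$ and $\lambda_u$.
Hence $\fB(I^c)'\cap\fB=\fB(I)$, which is algebraic Haag duality.

\subsection{Comparing bulk and boundary}

For $\theta\in U(1)$ and $n\in\bbZ$, let $w_{\theta,n}$ be the diagonal unitary which multiplies a path by $\theta$ if it uses the edge $2\to4$ at a position greater than $n$, and fixes all other paths.
Then $\alpha_{\theta,n}:=\Ad w_{\theta,n}$ is an automorphism of $\fB$.
It fixes $\fB(I)$ pointwise whenever $I$ lies on one side of $n+\frac12$.
Moreover, $w_{\theta,n}w_{\theta,n'}^*\in\fB$ for all $n,n'$.
So the bimodule $Y_\theta$, obtained by twisting the left action on $\fB$ by $\alpha_{\theta,n}$, is independent of $n$ up to unitary isomorphism.
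It has a one-element basis localized in $\{n,n+1\}$ for every $n$, so it is a DHR bimodule.
It is simple because $\fB$ has trivial center.

If $Y_\theta\cong Y_{\theta'}$, then $\alpha_{\theta/\theta',0}$ is implemented by a unitary in $\fB$.
On each copy of $\ell^2(\bbZ)$, this unitary is a scalar multiple of $w_{\theta/\theta',0}$.
The edges $1\to3$, $1\to4$, and $2\to3$ force all the $\lambda_u$ to be equal, while the edge $2\to4$ forces $\lambda_2=(\theta/\theta')\lambda_4$.
Hence $\theta=\theta'$, and $\DHR(\fB)$ has uncountably many inequivalent simple objects.

On the other hand, $\cK$ is spanned by configurations whose row $y=0$ is a path equal to $e_0$ at all but finitely many sites.
The only such path is the constant one, because $e_0$ is the only edge ending at $1$.
So $\fB$ acts on $\cK$ through the character $\lambda_1$.
Thus $\fB_0=\bbC$ and $\psi_\fB$ is not faithful.
By Theorem~\ref{thm:A}, $\Sec(\psi)$ is the category of finite dimensional Hilbert spaces.
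This completes the proof of Theorem~\ref{thm:C}.\qed

\end{document}
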